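\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title{Semiregular Polytopes and Trees of Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An abstract polytope is semiregular when it is vertex-transitive and has regular facets. Monson and Schulte showed that two regular $n$-polytopes with isomorphic facets always occur, in alternation, as the facets of a universal semiregular $(n+1)$-polytope, and they determined its automorphism group. We give a short proof of their theorem by gluing the facets together along a tree. The proof needs no coset geometry, no intersection condition and no normal form theorem for amalgamated products. The intersection condition for the amalgam and the abstract version of Wythoff's construction, on which the original proof rests, are recovered as consequences.
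\end{abstract}

\section{Introduction}

Triangles and squares alternate around each vertex of the cuboctahedron. Tetrahedra and octahedra do the same around each edge of a well-known tiling of Euclidean space. If two regular $n$-polytopes $\Po$ and $\Q$ are to fit together in this way, then their facets must be copies of one polytope $\K$. Monson \& Schulte \cite[Theorem 5.5]{ms} proved that for abstract polytopes nothing more is required, provided that infinitely many facets may surround an $(n-2)$-face. Their polytope $\U_{\Po,\Q}$ has the amalgamated product
\[ \Pi = \Ga(\Po) \ast_{\Ga(\K)} \Ga(\Q) \]
as a subgroup of index at most $2$ in its automorphism group.

The proof in \cite{ms} goes from the group to the polytope. It develops a coset construction for `tail-triangle C-groups' (Lemmas 4.3--4.6, Theorem 4.7 and Proposition 4.8 there), reduces the intersection condition to special instances by a long case analysis (Lemma 4.12), and verifies those instances for $\Pi$ using normal forms relative to nested transversals (Lemmas 5.1--5.4). More recently, Piedade \& Tranchida \cite{pt} have shown that amalgamation of compatible coset geometries preserves flag-transitivity and residual connectedness. This gives a general setting for such intersection conditions, but it too starts from the group.

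Here we go from the polytope to the group. We attach copies of $\Po$ and $\Q$ to one another and observe that \emph{the copies containing any given face form a tree}. This gives the polytope axioms, and it allows an isomorphism between ridges to be extended one facet at a time. The result is Theorem~\ref{univ}, whose proof is contained in Sections~\ref{abst} and~\ref{glue}. In Section~\ref{wyt} we confirm that our polytope is the one defined in \cite{ms}, and we obtain Wythoff's construction (Theorem~\ref{wytsemi}) by taking quotients.

Several ideas are borrowed. The gluing process is described informally in \cite[\S5]{ms} as motivation for the algebra; our contribution is to make it into a proof. The free extension of a single regular polytope is due to Schulte \cite{sch} (see also \cite[4D]{arp}), and Cunningham, Moch\'an \& Montero \cite{cmm} build universal extensions by gluing copies of one polytope according to a voltage assignment. The argument which recognizes $\Pi$ from its action on a tree is the standard one of Bass--Serre theory \cite[I.4.1]{serre}; we give it in full.

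\section{Abstract Polytopes and their Facet Graphs}\label{abst}

We follow McMullen \& Schulte \cite[2A, 2B]{arp}. An \emph{$n$-polytope} is a partially ordered set of \emph{faces} with three properties.

\medskip\noindent\textbf{A}: There are a least face $F_{-1}$, a greatest face $F_n$, and a strictly monotone rank function onto $\{-1,\ldots,n\}$; every \emph{flag} (maximal chain) has $n+2$ faces.

\medskip\noindent\textbf{B}: If $F<G$ and their ranks differ by $2$, then just two faces lie strictly between them.

\medskip\noindent\textbf{C}: In each \emph{section} $G/F=\{H : F\leq H\leq G\}$, any two flags are joined by a sequence of flags in which successive terms are \emph{adjacent}, that is, differ in one face.

\medskip\noindent
Faces of ranks $0$, $n-2$ and $n-1$ are \emph{vertices}, \emph{ridges} and \emph{facets}. We identify a face $G$ with the polytope $G/F_{-1}$, and say that $G$ \emph{contains} $F$ if $F\leq G$. Maps act on the right. By \textbf{B} and \textbf{C}, an isomorphism of polytopes is determined by its effect on one flag. A polytope $\Po$ is \emph{regular} if its automorphism group $\Ga(\Po)$ is transitive on flags; its facets are then regular and mutually isomorphic. It is \emph{semiregular} if its facets are regular and $\Ga(\Po)$ is transitive on vertices.

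\begin{lemma}\label{ext}
Let $\Po$ and $\Po'$ be isomorphic regular polytopes. Each isomorphism from a facet of $\Po$ onto a facet of $\Po'$ extends to exactly one isomorphism $\Po\to\Po'$.
\end{lemma}

\noindent\textbf{Proof}. A flag of the facet and its image extend to flags of $\Po$ and $\Po'$. Exactly one isomorphism $\Po\to\Po'$ matches these flags. It agrees with the given map on a flag of the facet, and hence on the whole facet. \hfill$\square$

\medskip
Now let $\Sm$ be a poset with a least face, a greatest face $F_{n+1}$, and a strictly monotone rank function onto $\{-1,\ldots,n+1\}$. Suppose that
\begin{itemize}
\item[(i)] each face other than $F_{n+1}$ lies in a facet, and each facet is an $n$-polytope;
\item[(ii)] each ridge lies in exactly two facets.
\end{itemize}
The \emph{facet graph} $T$ has the facets as nodes and the ridges as branches, a ridge joining the two facets which contain it. For $F\neq F_{n+1}$, the facets and ridges containing $F$ form a subgraph $T_F$. Thus $T=T_{F_{-1}}$.

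\begin{lemma}\label{crit}
If\/ {\rm (i)} and {\rm (ii)} hold and every $T_F$ is connected, then $\Sm$ is an $(n+1)$-polytope.
\end{lemma}

\noindent\textbf{Proof}. By (i), a flag of $\Sm$ is a flag of a facet together with $F_{n+1}$, which gives \textbf{A}. A section $G/F$ with $G\neq F_{n+1}$ lies within a facet, so it satisfies \textbf{B} and \textbf{C}. The remaining instance of \textbf{B} is (ii).

Consider finally a section $F_{n+1}/F$. Its flags through a given facet $D$ can be joined to one another, by \textbf{C} for $D/F$. If a branch $R$ of $T_F$ joins $D$ to $D'$, then any flag of $R/F$ extends to two adjacent flags, one through $D$ and one through $D'$. As $T_F$ is connected, \textbf{C} follows. \hfill$\square$

\section{A Concrete Version of the Construction}

The case $n=2$ provides a useful picture, although the proofs do not depend on it. Take a regular ideal $p$-gon in the hyperbolic plane. Against each side place a regular ideal $q$-gon, so that the line through the two centres is perpendicular to that side. Place $p$-gons against the free sides in the same manner, and continue. For $p=q=3$ this produces the Farey tessellation $\{3,\infty\}$.

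Every side separates the plane, so the facet graph is a tree. The tiles at an ideal vertex form a two-way infinite path in this tree. A symmetry of one tile passes to its neighbours, then to their neighbours, and so on; no conflict arises, since each tile is reached in only one way. We shall see that these observations hold in every rank, without any geometry.

\section{The Universal Construction}\label{glue}

Let $\Po$ and $\Q$ be regular $n$-polytopes with isomorphic facets, where $n\geq 1$. Choose a base flag in each, and identify the two base facets by the isomorphism which matches these flags. From now on, $\Po$ and $\Q$ share this facet $\K$ and its faces, and are otherwise disjoint. By Lemma~\ref{ext}, we may regard $\Ga(\K)$ as the stabilizer of $\K$ in both $\Ga(\Po)$ and $\Ga(\Q)$. The amalgamated product $\Pi$ is the group generated by $\Ga(\Po)$ and $\Ga(\Q)$, subject only to the identification of these two copies of $\Ga(\K)$.

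\begin{definition}\label{defU}
\textbf{The poset $\U=\U_{\Po,\Q}$.} We build ranked posets $X_0\subset X_1\subset\cdots$, each a union of \emph{cells}, which are red copies of $\Po$ and blue copies of $\Q$. Start with $X_0=\Po\cup\Q$.

Call an $(n-1)$-face of $X_m$ \emph{exposed} if it lies in only one cell. For each exposed face $R$, take a fresh cell of the other colour and identify one of its facets with $R$, face by face, using any isomorphism. Make no other identifications. This gives $X_{m+1}$. The faces below an old face are unchanged, and the faces below a new face are those below it in its cell. Every cell is therefore closed downwards and keeps its own order, so $X_{m+1}$ is indeed a poset.

Let $\U$ be the union of the $X_m$, with a greatest face $F_{n+1}$ adjoined.
\end{definition}

Let us call an $(n+1)$-polytope \emph{alternating} if its facets are red copies of $\Po$ and blue copies of $\Q$, with each ridge lying in one facet of each colour. No symmetry is assumed.

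\begin{lemma}\label{tree}
$\U$ is an alternating $(n+1)$-polytope, and each $T_F$ is a tree.
\end{lemma}

\noindent\textbf{Proof}. The facets of $\U$ are the cells, so (i) holds. A new cell contains just one old ridge, the one along which it is attached. Each of its other ridges is exposed, receives a cell of the other colour at the next stage, and receives none thereafter. Hence every ridge lies in one cell of each colour, and (ii) holds.

Now watch $T_F$ grow, drawing a branch once both its ends are present. When $F$ first appears, we have a single node or, if $F\leq\K$, a single branch with its two ends. A later cell contains $F$ precisely when its ridge of attachment does. In that case the older cell at this ridge also contains $F$, and the new cell adds a leaf to the graph. Thus $T_F$ is an increasing union of trees, hence a tree, and Lemma~\ref{crit} applies. \hfill$\square$

\medskip
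A \emph{coloured map} from $\U$ to an alternating polytope is a map which takes greatest face to greatest face, and takes each cell isomorphically onto a facet of the same colour. Such a map preserves order.

\begin{lemma}\label{spread}
Let $\Sm$ be an alternating polytope. Each isomorphism from a ridge of $\U$ onto a ridge of $\Sm$ extends to exactly one coloured map $\U\to\Sm$.
\end{lemma}

\noindent\textbf{Proof}. Suppose that the map has been prescribed on one ridge $R$ in a cell $D$. Just one facet of $\Sm$ contains the image of $R$ and has the colour of $D$. By Lemma~\ref{ext}, there is just one extension to an isomorphism $\varphi_D$ of $D$ onto that facet. This in turn prescribes the map on the other ridges in $D$.

Moving outward from the given ridge in the tree $T$, we reach each cell exactly once. So we obtain isomorphisms $\varphi_D$, all of them forced, such that neighbours agree on every face of their common ridge. Since $T_F$ is connected, the face $F\varphi_D$ is the same for all cells $D$ containing $F$. The $\varphi_D$ therefore combine to give the required map. \hfill$\square$

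\medskip
Let $\Lambda$ be the group of colour-preserving automorphisms of $\U$.

\begin{lemma}\label{amal}
{\rm (a)} Each isomorphism between ridges of $\U$ extends to exactly one element of $\Lambda$.

{\rm (b)} The stabilizers of $\Po$, $\Q$ and $\K$ in $\Lambda$ are identified by restriction with $\Ga(\Po)$, $\Ga(\Q)$ and $\Ga(\K)$. The resulting homomorphism $\Pi\to\Lambda$ is an isomorphism.
\end{lemma}

\noindent\textbf{Proof}. For (a), extend the isomorphism and its inverse by Lemma~\ref{spread}. By uniqueness, the two extensions are mutually inverse.

For (b), call the three stabilizers $A$, $B$ and $C$. Then $C=A\cap B$, since $\K$ is the only branch of $T$ with ends $\Po$ and $\Q$. Given $\alpha\in\Ga(\Po)$, exactly one element of $\Lambda$ agrees with $\alpha$ on $\K$. It takes $\Po$ to the red cell containing $\K\alpha$, which is $\Po$, and so it agrees with $\alpha$ on $\Po$ by Lemma~\ref{ext}. Thus $A=\Ga(\Po)$. Likewise $B=\Ga(\Q)$, and $C=\Ga(\K)$ by (a).

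The branches of $T$ which meet $\K$ are the $\K\gamma$ with $\gamma\in A\cup B$. Hence the orbit of $\K$ under $\langle A,B\rangle$ contains, along with any branch, all branches meeting it. As $T$ is connected, $\langle A,B\rangle$ is transitive on ridges. It also contains the ridge stabilizer $C$, so it equals $\Lambda$. This proves surjectivity.

By merging neighbouring factors, we can write any element of $\Pi$ either as an element of $C$ or as a product $\gamma_m\cdots\gamma_1$, $m\geq1$, with factors taken alternately from $A\setminus C$ and $B\setminus C$. For injectivity it suffices to show that such a product moves $\K$. Put $\mu_0=1$ and $\mu_i=\gamma_i\cdots\gamma_1$. The branches $\K\mu_{i-1}$ and $\K\mu_i$ are distinct, and they meet at $\Po\mu_{i-1}$ if $\gamma_i\in A$, or at $\Q\mu_{i-1}$ if $\gamma_i\in B$. These nodes alternate in colour, so $\K\mu_0,\ldots,\K\mu_m$ are the successive branches of a walk without backtracking. Since $T$ is a tree, $\K\mu_m\neq\K$. \hfill$\square$

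\medskip
We now identify $\Lambda$ with $\Pi$, and arrive at the theorem of Monson and Schulte.

\begin{theorem}\label{univ}
Let $\Po$ and $\Q$ be regular $n$-polytopes whose facets are isomorphic to $\K$.

{\rm (a)} $\U=\U_{\Po,\Q}$ is a semiregular $(n+1)$-polytope on which $\Pi=\Ga(\Po)\ast_{\Ga(\K)}\Ga(\Q)$ acts faithfully by automorphisms. Every ridge is a copy of $\K$, and its two facets are a copy of $\Po$ and a copy of $\Q$.

{\rm (b)} The section above each $(n-2)$-face is an apeirogon $\{\infty\}$, along which the copies of $\Po$ and $\Q$ alternate.

{\rm (c)} If $\Po\simeq\Q$, then $\U$ is regular and $\Ga(\U)=\Pi\rtimes C_2$. Otherwise $\U$ is not regular and $\Ga(\U)=\Pi$.
\end{theorem}

\noindent\textbf{Proof}. Let $\Phi^{\Po}$ and $\Phi^{\Q}$ be the flags of $\U$ which extend the base flags of $\Po$ and $\Q$. A flag of $\U$ is specified by a flag of a ridge and a colour. All ridges are copies of the regular polytope $\K$, so by Lemma~\ref{amal}(a) every flag is a $\Pi$-image of $\Phi^{\Po}$ or $\Phi^{\Q}$. These two flags have the same vertex, so $\Pi$ is transitive on vertices. With Lemmas~\ref{tree} and~\ref{amal}, this proves (a).

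If $F$ has rank $n-2$, then by \textbf{B} every node of the tree $T_F$ has degree $2$. Hence $T_F$ is a two-way infinite path with nodes of alternating colours, which is (b).

If $\Po\not\simeq\Q$, then every automorphism preserves colours, so $\Ga(\U)=\Pi$ and $\U$ is not regular. Suppose that $\Po\simeq\Q$. Then $\U$ remains alternating when its colours are exchanged. By Lemma~\ref{spread}, the identity on $\K$ extends to a map $\sigma:\U\to\U$ which exchanges colours, and $\sigma^2=1$ by uniqueness. This automorphism swaps $\Phi^{\Po}$ and $\Phi^{\Q}$, so $\U$ is regular. Finally, the tree $T$ has only one bipartition, so every automorphism either preserves or exchanges the colours. Thus $\Pi$ has index $2$, and $\Ga(\U)=\Pi\rtimes\langle\sigma\rangle$. \hfill$\square$

\medskip\noindent\textbf{Remarks}.
Lemma~\ref{spread} also justifies the word `universal'. The image of a coloured map contains, with any facet, all its neighbours; so $\U$ covers every alternating polytope. Covering properties of $\U$ are studied in greater generality in \cite{msu}. The same lemma shows that, up to isomorphism, $\U$ is independent of the choices made in Definition~\ref{defU}.

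\section{Cosets and Wythoff's Construction}\label{wyt}

The proof of the main theorem is complete. We now recover the algebraic description of $\U$ given in \cite{ms}, using two standard facts \cite[2B, 2E]{arp}.

First, the group of a regular $n$-polytope has \emph{distinguished generators} $\rho_0,\ldots,\rho_{n-1}$, where the involution $\rho_j$ moves only the $j$-face of the base flag. The stabilizer of any part of that flag is generated by the $\rho_j$ which fix it. Generators whose subscripts differ by at least $2$ commute, and any sets $I,J$ of generators satisfy the \emph{intersection condition}
\begin{equation}\label{inter}
\langle I\rangle\cap\langle J\rangle=\langle I\cap J\rangle .
\end{equation}
Second, a group generated by $n$ distinct involutions with these last two properties arises in this way from a regular $n$-polytope, which is unique up to isomorphism.

A \emph{tail-triangle C-group} is a group $\Ga$ generated by distinct involutions $\alpha_0,\ldots,\alpha_{n-1},\beta_{n-1}$ with the same two properties. For $0\leq j\leq n-1$, let $\Ga_j$ be generated by the generators with subscript other than $j$, and put
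\[ \Ga_n^{\Po}=\langle\alpha_0,\ldots,\alpha_{n-2},\alpha_{n-1}\rangle,\qquad
\Ga_n^{\Q}=\langle\alpha_0,\ldots,\alpha_{n-2},\beta_{n-1}\rangle .\]
The poset $\Sm(\Ga)$ of \cite[Definition 4.2]{ms} consists of the right cosets of these subgroups, ranked by subscript, together with two copies $\Ga_{-1},\Ga_{n+1}$ of $\Ga$. Cosets of different ranks are incident when they meet. We recognize such posets by a familiar observation.

\begin{itemize}
\item[$(\ast)$] Let a group act on a ranked poset. Suppose that every flag is an image of one of two base flags, which differ only in their facets, and that these facets lie in different orbits. Then the faces correspond to the right cosets of the stabilizers of the base faces, and faces of different ranks are incident exactly when their cosets meet.
\end{itemize}
Indeed, if $F,G$ are base faces of different ranks, then $F\mu$ and $G\nu$ lie in a common flag exactly when they equal $F\gamma$ and $G\gamma$ for a single $\gamma$.

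Write $F_0<\cdots<F_{n-1}=\K$ for the common faces of $\Phi^{\Po}$ and $\Phi^{\Q}$ with these ranks. The group $\Pi$ is generated by the distinguished generators $\alpha_0,\ldots,\alpha_{n-1}$ of $\Ga(\Po)$ and $\alpha_0,\ldots,\alpha_{n-2},\beta_{n-1}$ of $\Ga(\Q)$.

\begin{proposition}\label{coset}
$\Pi$ is a tail-triangle C-group. The stabilizers of $F_j$, $\Po$ and $\Q$ are $\Pi_j$, $\Pi_n^{\Po}$ and $\Pi_n^{\Q}$, and $\U\simeq\Sm(\Pi)$.
\end{proposition}

\noindent\textbf{Proof}. Let $\Theta\subseteq\{F_0,\ldots,F_{n-1},\Po,\Q\}$, and let a subscript $\Theta$ indicate the subgroup fixing each member of $\Theta$. We claim that $\Pi_\Theta$ is generated by the generators which it contains. If $\Theta$ includes $\K$, $\Po$ or $\Q$, then $\Pi_\Theta$ is the stabilizer in $A$ or $B$ of part of a base flag (fixing both $\Po$ and $\Q$ amounts to fixing $\K$), and the first standard fact applies.

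Otherwise let $F$ be the largest member of $\Theta\cup\{F_{-1}\}$. By regularity of $\Po$ and $\Q$, the branches of $T_F$ which meet $\K$ are the $\K\gamma$ with $\gamma\in A_\Theta\cup B_\Theta$. Since $T_F$ is connected, $\langle A_\Theta,B_\Theta\rangle$ is transitive on its branches, just as in Lemma~\ref{amal}. This group contains $C_\Theta$, so it equals $\Pi_\Theta$, and the claim follows.

The claim identifies the stabilizers, and $(\ast)$ gives $\U\simeq\Sm(\Pi)$. The commutativity relations are inherited from $A$ and $B$. Finally, among the faces $F_0,\ldots,F_{n-2},\Q,\Po$, each of $\alpha_0,\ldots,\alpha_{n-2},\alpha_{n-1},\beta_{n-1}$ moves just the corresponding one. Thus $\langle I\rangle$ consists of all elements fixing each face which corresponds to a generator outside $I$. This gives (\ref{inter}). \hfill$\square$

\medskip
Now let $\Ga$ be any tail-triangle C-group, and let $k\leq\infty$ be the period of $\alpha_{n-1}\beta_{n-1}$. By the second standard fact, $\Ga_n^{\Po}$ and $\Ga_n^{\Q}$ are the groups of regular $n$-polytopes $\Po$ and $\Q$ with isomorphic facets. The following is \cite[Theorem 4.7]{ms}.

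\begin{theorem}\label{wytsemi}
$\Sm(\Ga)$ is a semiregular $(n+1)$-polytope. The section above each $(n-2)$-face is a $2k$-gon, along which copies of $\Po$ and $\Q$ alternate. Only the identity of $\Ga$ fixes all faces of a ridge. For $n\geq2$, each vertex-figure is isomorphic to $\Sm(\Ga_0)$.
\end{theorem}

\noindent\textbf{Proof}. The natural epimorphism $\Pi\to\Ga$ is injective on $A$ and on $B$; let $N$ be its kernel. Order the $N$-orbits in $\U$ by setting $FN\leq GN$ when $F\leq G\nu$ for some $\nu\in N$. This gives a ranked poset $\U/N$ on which $\Ga$ acts, and whose facets inherit colours. The quotient map takes the faces below (or above) any face onto those below (or above) its image. In particular, flags lift to flags. The stabilizers of the base faces are the images of those in $\Pi$, so $\U/N\simeq\Sm(\Ga)$ by Proposition~\ref{coset} and $(\ast)$.

Suppose that faces $F_j\mu$ and $F_j\nu$ of $\Po$, with $\mu,\nu\in A$, have the same image. Then in $\Ga$ the element $\mu\nu^{-1}$ lies in $\Ga_j\cap\Ga_n^{\Po}$, which is $\langle\alpha_i : i\neq j\rangle$ by (\ref{inter}). Hence $F_j\mu=F_j\nu$. The same holds for $\Q$, and so for every cell. Each cell is therefore mapped isomorphically onto a facet, and (i) holds. The two cells at a ridge have different colours and remain distinct, so (ii) holds. Each $T_{FN}$ is the image of $T_F$, hence connected. By Lemma~\ref{crit}, $\Sm(\Ga)$ is an alternating polytope, and it inherits vertex-transitivity from $\U$.

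The dihedral group $\Delta=\langle\alpha_{n-1},\beta_{n-1}\rangle$ has order $2k$. The ridges above the base $(n-2)$-face are the $\Ga_{n-1}\mu$ with $\mu\in\Ga_{n-2}=\langle\alpha_0,\ldots,\alpha_{n-3}\rangle\Delta$. There are $2k$ of them, because $\Delta\cap\Ga_{n-1}$ is trivial. The ridge stabilizer $\Ga_{n-1}=\Ga(\K)$ acts faithfully on the base ridge. Lastly, $(\ast)$ applies to the action of $\Ga_0$ on the section above the base vertex. The stabilizers there are the intersections of $\Ga_0$ with $\Ga_1,\ldots,\Ga_{n-1},\Ga_n^{\Po},\Ga_n^{\Q}$, and by (\ref{inter}) these are the subgroups which define $\Sm(\Ga_0)$. \hfill$\square$

\end{document}
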